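\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\FP}{{\mathbb P}}
\newcommand{\FQ}{{\mathbb Q}}
\newcommand{\FS}{{\mathbb S}}
\newcommand{\K}{{\cal K}}
\newcommand{\A}{{\cal A}}
\newcommand{\Lim}{{\cal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\forces}{\Vdash}
\newcommand{\Add}{{\rm Add}}
\newcommand{\TP}{{\rm TP}}
\newcommand{\ITP}{{\rm ITP}}
\newcommand{\NSP}{{\rm NSP}}
\newcommand{\cNSP}{{\rm cNSP}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainQuestion}[theorem]{Main Question}
\newtheorem{MainTheorem}[theorem]{Main Theorem}
\newtheorem{MainCorollary}[theorem]{Main Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\par\bigskip}

\title{The Super Tree Property without the Narrow System
Property\thanks{Strong tree property, super tree property, narrow
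system, supercompact cardinal, indestructibility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that neither the strong nor the super tree property implies
the narrow system property, which answers a question of
Lambie-Hanson. Our Main Theorem makes the separation at many
successors of singular cardinals at once. All of them keep the super
tree property, and the narrow system property fails at exactly those
in a class chosen in advance. From one supercompact cardinal, we also
obtain a model in which $\omega_2$ has the super tree property and
every regular $\theta \ge \omega_2$ carries a system of countable
width with no cofinal branch.
\end{abstract}

\section{Posing the Main Question}\label{s1}

The strong tree property $\TP_\kappa$ and the concrete narrow system
property $\cNSP_\kappa$ say nearly the same thing. Each starts from a
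small supply of approximations on every set of size less than
$\kappa$, and each asks that these be assembled into a single set. A
thin tree may have rather more approximations on each level than a
narrow system, but they are required to cohere better. (The
definitions, including that of the super tree property $\ITP_\kappa$,
appear at the end of this section.)

So far the first principle has never been seen without the second. The
standard sources of the strong tree property fall into four groups.

\begin{enumerate}

\item {\it Inaccessible cardinals.} For $\kappa$ inaccessible,
$\TP_\kappa$ is equivalent to strong compactness by Jech \cite{J73},
and $\ITP_\kappa$ is equivalent to supercompactness by Magidor
\cite{M}. A strongly compact ultrafilter also selects a branch through
any narrow system.

\item {\it Successors of singular cardinals.} Magidor and Shelah
\cite{MS} introduced narrow systems in order to prove the tree
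property at the successor of a singular limit of strongly compact
cardinals. They reduce a tree to a narrow system and then find a
branch through the system. Fontanella \cite{F14} extended this to the
strong tree property, and Hachtman and Sinapova \cite{HS} obtained the
super tree property at the successor of a limit of $\omega$ many
supercompact cardinals. All three papers also force their conclusions
at $\aleph_{\omega+1}$.

\item {\it Mitchell's forcing and its iterates.} Wei\ss\ \cite{W}
forced $\ITP_{\omega_2}$ from a supercompact cardinal. Fontanella
\cite{F13} and Unger \cite{U14} showed that the super tree property
can hold at $\aleph_n$ for all $n \ge 2$.

\item {\it Forcing axioms.} The Proper Forcing Axiom PFA implies
$\ITP_{\omega_2}$; see Viale and Wei\ss\ \cite{VW}.

\end{enumerate}

Lambie-Hanson \cite{LH} observed that $\cNSP_\kappa$ holds in all
known models of $\TP_\kappa$, although it does not imply $\TP_\kappa$.
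He proved that for regular $\kappa \ge \omega_2$, $\cNSP_\kappa$
implies the Singular Cardinals Hypothesis SCH above $\kappa$. An
implication from $\TP_\kappa$ to $\cNSP_\kappa$ would therefore extend
Solovay's theorem on SCH to every cardinal with the strong tree
property. It would also rule out having that property at all regular
cardinals above $\omega_1$. He accordingly raised the following
question in \cite[Remark 2.3]{LH}. It is recorded as still open in
Adkisson's recent note \cite{Ad}.

\begin{MainQuestion}\label{mq}
If $\kappa \ge \omega_2$ is regular, does $\TP_\kappa$ imply
$\cNSP_\kappa$?
\end{MainQuestion}

The answer is No, even when $\TP_\kappa$ is strengthened to
$\ITP_\kappa$ and $\cNSP_\kappa$ is weakened to its first instance.
The classical narrow system property $\NSP(\kappa)$ can fail as well,
and we can choose freely where it does so among a natural class of
successors of singular cardinals. Let $\K$ be the class of
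supercompact cardinals. Let $\Lim$ be the class of limit points of
$\K$ that are not limits of limit points of $\K$. Thus the members of
$\Lim$ are the suprema of blocks of $\omega$ consecutive supercompact
cardinals.

\begin{MainTheorem}\label{main}
Let $\A$ be any subclass of $\Lim$. There is a forcing extension in
which every $\lambda \in \Lim$ is still a singular cardinal and
satisfies the following.
\begin{enumerate}
\item $\ITP_{\lambda^+}$ holds.
\item If $\lambda \notin \A$, then $\NSP(\lambda^+)$ holds.
\item If $\lambda \in \A$, then $\NSP(\lambda^+)$ and
$\cNSP_{\lambda^+}$ both fail, as witnessed by systems of countable
width.
\end{enumerate}
\end{MainTheorem}

The same construction works at $\omega_2$, where it needs only one
supercompact cardinal. There we may destroy the narrow system property
everywhere. This is the opposite extreme from \cite[Theorem B]{LH},
which produces a model in which it holds everywhere.

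\begin{theorem}\label{small}
If a supercompact cardinal is consistent, then it is consistent that
$\ITP_{\omega_2}$ holds while $\NSP(\theta)$ and $\cNSP_\theta$ fail
for every regular $\theta \ge \omega_2$, as witnessed by systems of
countable width.
\end{theorem}

\begin{MainCorollary}
Assuming the consistency of a supercompact cardinal, the answer to the
Main Question is No for $\kappa = \omega_2$. Assuming the consistency
of infinitely many, it is No for the successor of a singular cardinal.
In both cases $\ITP_\kappa$ does not imply $\cNSP_\kappa$ either.
\end{MainCorollary}

The product in the Main Theorem follows the work of Apter and Hamkins
\cite{AH} on another pair of neighboring notions, supercompactness and
strong compactness. They separate the two at a single cardinal and
then combine these local forcings in an Easton support product. Seen
from any one cardinal, the product consists of a highly directed
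closed part, which indestructibility absorbs, the local forcing, and a
small part. This is what gives them exact control, and we obtain it in
the same way. Our way of refuting the unwanted
property resembles theirs \cite[Lemmas 9 and 12]{AH}, which is to show that a witness
would put a generic set into a model over which that set is generic.

Our local forcing is different from theirs, and so is the argument for
preservation, where they use Magidor's lifting method. We add $\omega$
many Cohen sets but retain their sequence only up to finite changes.
The resulting model is the intersection of the models generated by the
tails of the sequence. Intersections of this kind go back to
Bukovsk\'y \cite{Bu} and Dehornoy \cite{De} in the setting of iterated
ultrapowers. Rinot, You and Yuan \cite{RYY} have used intersections of
generic extensions to separate other compactness principles. Lemma
\ref{inter} is a simple case of this known phenomenon. Lemma
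\ref{branch} is Silver's branch lemma, with the allowance for a small
forcing due to Unger \cite{U12}; for two-cardinal versions, compare
\cite{F13} and \cite{U14}. We include proofs of both.

It remains to fix definitions, for which we follow \cite{LH}. Let
$\kappa$ be regular and uncountable, and let $\mu \ge \kappa$. A {\it
$(\kappa,\mu)$-tree} is a sequence $T = \la T_x : x \in P_\kappa(\mu)
\ra$, where each $T_x$ is a nonempty family of subsets of $x$, and $t
\cap x \in T_x$ whenever $x \subseteq y$ and $t \in T_y$. It is {\it
thin} if $|T_x| < \kappa$ for all $x$. A {\it cofinal branch} is a set
$b \subseteq \mu$ with $b \cap x \in T_x$ for all $x$. The principle
$\TP_\kappa$ says that for every $\mu$, every thin $(\kappa,\mu)$-tree
has a cofinal branch. The principle $\ITP_\kappa$ says that for every
such tree and every $d \in \prod_x T_x$, there is a set $b$ for which
$\{x : b \cap x = d(x)\}$ is stationary in $P_\kappa(\mu)$. Any such
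$b$ is a cofinal branch.

A {\it concrete $P_\kappa(\mu)$-system} is a sequence $\la S_x : x \in
A \ra$, where $A$ is cofinal in $P_\kappa(\mu)$, each $S_x$ is a
nonempty family of subsets of $x$, and whenever $x \subseteq y$ are in
$A$, {\it some} $t \in S_y$ has $t \cap x \in S_x$. Its {\it width} is
$\sup_x |S_x|$. A {\it cofinal branch} is a set $b \subseteq \mu$ for
which $\{x \in A : b \cap x \in S_x\}$ is cofinal in $P_\kappa(\mu)$.

A {\it $\kappa$-system} consists of disjoint nonempty levels $S_\alpha$
for $\alpha < \kappa$ and a family ${\cal R}$ of transitive relations
on their union. Each $R \in {\cal R}$ must strictly increase levels,
and distinct $R$-predecessors of a point must be $R$-comparable. For
all $\alpha < \beta$, some point of $S_\alpha$ must lie below some
point of $S_\beta$ in some $R \in {\cal R}$. The {\it width} is the
larger of $\sup_\alpha |S_\alpha|$ and $|{\cal R}|$. A {\it cofinal
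branch} is a set that meets unboundedly many levels and is linearly
ordered by one of the relations.

A system of either kind is {\it narrow} if its width $\nu$ satisfies
$\nu^+ < \kappa$. The principle $\NSP(\kappa)$ says that every narrow
$\kappa$-system has a cofinal branch. The principle $\cNSP_\kappa$ says
that for every $\mu \ge \kappa$, every narrow concrete
$P_\kappa(\mu)$-system has one.

We write $q \ge p$ when $q$ is the stronger condition. A partial
ordering is {\it $\kappa$-closed} if increasing sequences of length
less than $\kappa$ have upper bounds, and {\it $\kappa$-directed
closed} if directed sets of size less than $\kappa$ do. The ordering
$\Add(\kappa,1)$ is $2^{<\kappa}$ under inclusion. We will quote the
following results.

\begin{itemize}

\item[(F1)] If $\lambda$ is the supremum of an increasing
$\omega$-sequence of supercompact cardinals, then $\ITP_{\lambda^+}$
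holds \cite[Theorem 1.1]{HS}.

\item[(F2)] If $\delta$ is strongly compact and $\kappa \ge \delta$ is
regular, then every $\kappa$-system of width less than $\delta$ has a
cofinal branch \cite{MS}, \cite[Section 3]{LH}.

\item[(F3)] There is a forcing extension in which every $\delta \in
\K$ is supercompact and remains so after any $\delta$-directed closed
set forcing \cite{L}, \cite[Theorem 1]{A98}. Forcing of size less than
$\delta$ preserves the supercompactness of $\delta$ \cite{LS}.

\item[(F4)] PFA implies $\ITP_{\omega_2}$ \cite{VW} and is preserved
by $\omega_2$-closed forcing \cite{KY}.

\item[(F5)] (Easton's lemma; see \cite[Chapter 15]{J}.) If $\FS$ is
$\kappa$-c.c.\ and $\FQ$ is $\kappa$-closed, then forcing with $\FQ$
over $V^\FS$ adds no sequences of ordinals of length less than
$\kappa$.

\end{itemize}

Finally, let $\FQ$ be a partial ordering, and let $\FQ^\omega$ be its
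full support power. We write $\FQ^*$ for the same set of conditions,
preordered by
\[
q \ge^* p \quad\mbox{iff}\quad q(m) \ge p(m)
\mbox{ for all but finitely many } m.
\]
If $q \ge^* p$, then changing finitely many coordinates of $q$ gives a
$\FQ^*$-equivalent condition that extends $p$ in every coordinate. So
the identity map is a projection from $\FQ^\omega$ to $\FQ^*$. A
generic $g \subseteq \FQ^\omega$ therefore induces a generic $g^*
\subseteq \FQ^*$, and every generic for $\FQ^*$ is induced by some $g$
in a further extension.

We write $g(m)$, $g_{\ge n}$ and $g_{>n}$ for the projections of $g$
to the indicated coordinates. A condition outside $g$ is incompatible
with a member of $g$, and hence incompatible with it in some
coordinate. It follows that
\[
\begin{array}{rcl}
g & = & \{p : p(m) \in g(m) \mbox{ for all } m\},\\
g^* & = & \{p : p(m) \in g(m) \mbox{ for all but finitely many } m\}.
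\end{array}
\]
In particular, $V[g^*] \subseteq V[g_{\ge n}]$ for every $n$. Note
also that $(\FQ_0 \times \FQ_1)^*$ is isomorphic to $\FQ_0^* \times
\FQ_1^*$.

\section{Two Local Propositions}\label{s2}

The forcing for the Main Theorem will have the form $\FQ^*$, where
$\FQ$ is a product with one Cohen factor for each member of $\A$. Two
propositions describe what it does at a single cardinal. The first
says that a sequence of Cohen sets, known only up to finite changes,
yields a narrow system without a cofinal branch. The second says that
forgetting those finitely many coordinates costs nothing as far as
thin trees are concerned.

\begin{prop}\label{p1}
Let $\kappa$ be regular, and let $g$ be $V$-generic over
$\Add(\kappa,1)^\omega$. Regard each $g(m)$ as a function from
$\kappa$ to $2$. Suppose that $W \subseteq \overline V$ are transitive
models of ZFC with $V[g^*] \subseteq W$ and $g \in \overline V$, that
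$\kappa$ is regular and greater than $\omega_1$ in $\overline V$, and
that no $g(m)$ belongs to $W$. Then in $W$ there are a $\kappa$-system
and, for every $\mu \ge \kappa$, a concrete $P_\kappa(\mu)$-system,
each having countable width and no cofinal branch.
\end{prop}

\begin{prop}\label{p2}
Let $\kappa$ be a regular uncountable cardinal that is not a strong
limit. Let $\FQ$ be $\kappa$-closed, and let $|\FS| < \kappa$. If $\FS
\times \FQ^\omega$ forces $\ITP_\kappa$, then so does $\FS \times
\FQ^*$. The same is true for $\TP_\kappa$.
\end{prop}

Proposition \ref{p2} cannot be extended to inaccessible $\kappa$. If
$\kappa$ is indestructibly supercompact, then $\Add(\kappa,1)^\omega$
forces $\ITP_\kappa$. But $\Add(\kappa,1)^*$ leaves $\kappa$
inaccessible and not strongly compact, by Proposition \ref{p1} and
(F2), and so it destroys $\TP_\kappa$.

We begin with the proof of Proposition \ref{p1}.

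\medskip
\begin{proof}
For $\alpha < \kappa$, the sequence $\la g(m) \rest \alpha : m <
\omega \ra$ lies in $V$, since the forcing is $\kappa$-closed, and it
is a member of $g^*$. Working in $V[g^*]$, we may therefore choose for
each $\alpha < \kappa$ some $p_\alpha \in g^*$ all of whose
coordinates have domain $\alpha$. In $\overline V$, let $k_\alpha$ be
least such that $p_\alpha(m) = g(m) \rest \alpha$ for all $m \ge
k_\alpha$. For $\alpha < \beta < \kappa$, put
\[
c(\alpha,\beta) = \mbox{the least } n \mbox{ such that }
p_\alpha(m) = p_\beta(m) \rest \alpha \mbox{ for all } m \ge n.
\]
This is defined, being at most $\max(k_\alpha,k_\beta)$, and $c \in
V[g^*]$. For $\alpha < \beta < \gamma$, the definition gives
\begin{equation}\label{sub}
\begin{array}{rcl}
c(\alpha,\gamma) & \le & \max(c(\alpha,\beta), c(\beta,\gamma)),\\
c(\alpha,\beta) & \le & \max(c(\alpha,\gamma), c(\beta,\gamma)).
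\end{array}
\end{equation}

\begin{lemma}\label{unb}
If $B \in W$ is an unbounded subset of $\kappa$, then $c$ is unbounded
on $[B]^2$.
\end{lemma}

\begin{proof}
Suppose that $c \le n$ on $[B]^2$. For each $m \ge n$, the union $h_m
= \bigcup_{\alpha \in B} p_\alpha(m)$ is then a function from $\kappa$
to $2$, and it belongs to $W$. As $\kappa$ is regular and uncountable
in $\overline V$, there is $k \ge n$ such that $k_\alpha \le k$ for
unboundedly many $\alpha \in B$. For these $\alpha$ we have $h_k \rest
\alpha = g(k) \rest \alpha$. Hence $g(k) = h_k \in W$, contrary to
hypothesis. This proves Lemma \ref{unb}.
\end{proof}

\begin{lemma}\label{sys}
In $W$, a cofinal branch through any of the systems defined below
yields an unbounded $B \subseteq \kappa$ such that $c$ is bounded on
$[B]^2$.
\end{lemma}

\begin{proof}
For the $\kappa$-system, let level $\alpha$ be $\{\alpha\}$, and let
$\alpha \mathrel{R_n} \beta$ mean that $\alpha < \beta$ and
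$c(\alpha,\beta) \le n$. The first inequality in (\ref{sub}) makes
$R_n$ transitive. The second makes any two $R_n$-predecessors of a
point comparable. Any two levels are related by some $R_n$. We thus
have a $\kappa$-system of countable width, and a cofinal branch
through it is just an unbounded set on whose pairs $c$ is bounded.

For the concrete system with $\mu = \kappa$, fix a bijection $\pi :
\omega \times \kappa \times 2 \to \kappa$. Let $A$ be the club of
nonzero $\alpha < \kappa$ such that $\pi$ maps $\omega \times \alpha
\times 2$ onto $\alpha$. Then $A$ is cofinal in $P_\kappa(\kappa)$.
For $\alpha \in A$, let $S_\alpha = \{t_{\alpha,n} : n < \omega\}$,
where
\[
t_{\alpha,n} = \{\pi(m,\xi,p_\alpha(m)(\xi)) :
n \le m < \omega \mbox{ and } \xi < \alpha\}.
\]
For $\alpha < \beta$ in $A$, decoding by $\pi$ shows that
\begin{equation}\label{code}
t_{\beta,n'} \cap \alpha = t_{\alpha,n} \quad\mbox{iff}\quad
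n' = n \mbox{ and } c(\alpha,\beta) \le n.
\end{equation}
So $\la S_\alpha : \alpha \in A \ra$ is a concrete system of countable
width. If $b$ is a cofinal branch, then $B = \{\alpha \in A : b \cap
\alpha \in S_\alpha\}$ is unbounded. By (\ref{code}), a single $n$
satisfies $b \cap \alpha = t_{\alpha,n}$ for all $\alpha \in B$, and
$c \le n$ on $[B]^2$.

For $\mu > \kappa$, use the cofinal set of $x \in P_\kappa(\mu)$ with
$x \cap \kappa \in A$, and let $S_x = S_{x \cap \kappa}$. This is
again a concrete system of countable width. If $b$ is a cofinal branch
through it, then $b \cap \kappa$ is a cofinal branch through the
previous one. This proves Lemma \ref{sys}.
\end{proof}

Proposition \ref{p1} follows from Lemmas \ref{unb} and \ref{sys}.
\end{proof}

Next comes the proof of Proposition \ref{p2}.

\medskip
\begin{proof}
We will take a branch in the extension by $\FS \times \FQ^\omega$ and
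remove the coordinates of the generic one at a time. The first of the
next two lemmas removes a single coordinate, and the second passes to
the limit.

\begin{lemma}\label{branch}
Let $\kappa$, $\FQ$ and $\FS$ be as in Proposition \ref{p2}, and let
$S \times h$ be $V$-generic over $\FS \times \FQ$. If $T$ is a thin
$(\kappa,\mu)$-tree in $V[S]$, then every cofinal branch of $T$ in
$V[S][h]$ lies in $V[S]$.
\end{lemma}

\begin{proof}
Otherwise, some $(\bar s,\bar p) \in S \times h$ forces that $\dot b$
is a cofinal branch of the tree that does not lie in $V[\dot S]$. Say
that $y \subseteq \mu$ {\it separates} $p^0, p^1 \in \FQ$ if, for a
set of $s$ dense above $\bar s$, there is $\xi \in y$ such that
$(s,p^0)$ and $(s,p^1)$ decide ``$\xi \in \dot b$'' in opposite ways.

We claim that every $p \ge \bar p$ has two extensions separated by a
set of size at most $|\FS|$. Working in $V$, we build an antichain
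$\la s_i \ra$ above $\bar s$, ordinals $\xi_i$, and increasing
sequences $\la p^0_i \ra$ and $\la p^1_i \ra$ above $p$. At stage $i$,
let $q^0, q^1 \ge p$ be upper bounds for the two sequences built so
far. If the antichain is already maximal above $\bar s$, we stop.

If it is not, take $s \ge \bar s$ incompatible with all its members.
Since $\dot b$ is forced not to lie in $V[\dot S]$, there are $s' \ge
s$, conditions $r, r' \ge q^0$ and an ordinal $\xi_i$ with
\[
(s',r) \forces \xi_i \in \dot b \quad\mbox{and}\quad
(s',r') \forces \xi_i \notin \dot b.
\]
Choose $(s_i,p^1_i) \ge (s',q^1)$ deciding ``$\xi_i \in \dot b$'', and
let $p^0_i$ be whichever of $r$ and $r'$ gives the opposite answer.

The construction stops before stage $|\FS|^+ \le \kappa$, so the
required upper bounds always exist. The final $q^0$ and $q^1$ are
separated by the set of all the $\xi_i$. This proves the claim.

Now let $\chi$ be least with $2^\chi \ge \kappa$. Then $\chi <
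\kappa$, because $\kappa$ is not a strong limit, and $2^{<\chi} <
\kappa$, because $\kappa$ is regular. Using the claim at successor
levels and closure at limit levels, choose in $V$ conditions $p_\sigma
\ge \bar p$ for $\sigma \in {}^{\le\chi}2$ and sets $y_\sigma$ for
$\sigma \in {}^{<\chi}2$. We arrange that $p_\tau \ge p_\sigma$ when
$\tau$ extends $\sigma$, that $|y_\sigma| \le |\FS|$, and that
$y_\sigma$ separates $p_{\sigma^\frown 0}$ and $p_{\sigma^\frown 1}$.
The union $y$ of the $y_\sigma$ has size less than $\kappa$.

Move to $V[S]$. For each $\sigma \in ({}^\chi 2)^V$, some extension of
$p_\sigma$ forces $\dot b \cap y = t_\sigma$ for a particular
$t_\sigma \in T_y$. If $\sigma \ne \tau$, then $S$ meets the dense set
attached to the node at which they split, and so $t_\sigma \ne
t_\tau$. Since $\FS$ preserves $\kappa$, it follows that $|T_y| \ge
\kappa$ in $V[S]$. This contradicts thinness and proves Lemma
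\ref{branch}.
\end{proof}

\begin{lemma}\label{inter}
Let $S \times g$ be $V$-generic over $\FS \times \FQ^\omega$. A set of
ordinals $b$ that lies in $V[S][g_{\ge n}]$ for every $n$ lies in
$V[S][g^*]$.
\end{lemma}

\begin{proof}
We take $V[S]$ as the ground model. For each $n$, choose a name $\dot
b_n$ for $b$ in the forcing $\FQ^{[n,\omega)}$, and view it also as a
$\FQ^\omega$-name. By (F5), the sequence $\la \dot b_n : n < \omega
\ra$ belongs to $V[S]$. Hence one condition $q \in g$ forces that
$\dot b_n = \dot b_0$ for all $n$. We claim that
\[
b = \{\xi : \mbox{some } r \in g^* \mbox{ extends } q
\mbox{ in } \FQ^\omega \mbox{ and forces } \xi \in \dot b_0\},
\]
where forcing refers to $\FQ^\omega$. The right side is defined in
$V[S][g^*]$, so this will suffice.

If $\xi \in b$, then a suitable $r$ can be found in $g$. Conversely,
suppose that $r$ puts $\xi$ into the right side. Since $r \in g^*$,
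there is $n$ with $r \rest [n,\omega) \in g_{\ge n}$. Since $r \ge q$,
the condition $r$ forces $\xi \in \dot b_n$. But $\dot b_n$ depends
only on the coordinates from $n$ onward, so $r \rest [n,\omega)$
forces this too. Therefore $\xi \in b$. This proves Lemma \ref{inter}.
\end{proof}

To finish, let $S \times g^*$ be $V$-generic over $\FS \times \FQ^*$,
and take $g$ inducing $g^*$ with $S \times g$ generic. Suppose that
$T$ is a thin $(\kappa,\mu)$-tree in $V[S][g^*]$ and that $d \in
V[S][g^*]$ chooses a member of each level. By (F5), all the models
between $V[S]$ and $V[S][g]$ have the same sequences of ordinals of
length less than $\kappa$. So they have the same $P_\kappa(\mu)$, and
$T$ is a thin $(\kappa,\mu)$-tree in each of them that contains it. By
$\ITP_\kappa$ in $V[S][g]$, there is $b \in V[S][g]$ for which $E =
\{x : b \cap x = d(x)\}$ is stationary. In particular, $b$ is a
cofinal branch.

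We show by induction that $b \in V[S][g_{\ge n}]$ for all $n$. The
model $V[g_{>n}]$ has no new sequences of length less than $\kappa$.
In that model, therefore, $\FQ$ is still $\kappa$-closed and $\kappa$
is still regular and not a strong limit. Moreover, $T \in
V[g_{>n}][S]$ and
\[
V[S][g_{\ge n}] = V[g_{>n}][S][g(n)].
\]
If $b$ lies in this last model, then Lemma \ref{branch}, applied over
$V[g_{>n}]$, shows that $b \in V[S][g_{>n}]$. This completes the
induction.

By Lemma \ref{inter}, $b$ belongs to $V[S][g^*]$, and hence so does
$E$. A club of $P_\kappa(\mu)$ in $V[S][g^*]$ is still a club in
$V[S][g]$, and so it meets $E$. Thus $\ITP_\kappa$ holds in
$V[S][g^*]$. For $\TP_\kappa$, start with any cofinal branch $b \in
V[S][g]$ and omit $d$ and $E$. This completes the proof of Proposition
\ref{p2}.
\end{proof}

\section{Proving the Main Theorem}\label{s3}

We now assemble the local forcings and prove Main Theorem \ref{main}.

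\medskip
\begin{proof}
After the preparation in (F3), we may assume that every $\delta \in
\K$ is supercompact and indestructible under $\delta$-directed closed
forcing in $V$. The symbols $\K$, $\Lim$ and $\A$ continue to denote
the original classes. Let $\FQ$ be the Easton support product
\[
\FQ = \prod_{\lambda \in \A} \Add(\lambda^+,1),
\]
and let $\FP = \FQ^*$. For an ordinal $\gamma$, write $\FQ_{<\gamma}$
and $\FQ_{\ge\gamma}$ for the parts of the product indexed by $\A \cap
\gamma$ and $\A - \gamma$. Then
\[
\FP \cong \FQ_{<\gamma}^* \times \FQ_{\ge\gamma}^*.
\]

Fix $\lambda \in \Lim$ for a moment. By the definition of $\Lim$, the
class $\A$ is bounded below $\lambda$. As $\lambda$ is a limit of
inaccessible cardinals, $\FQ_{<\lambda}^\omega$ and $\FQ_{<\lambda}^*$
have size less than $\lambda$. The upper part
$\FQ_{\ge\lambda}^\omega$ is $\lambda^+$-directed closed. Its
projection $\FQ_{\ge\lambda}^*$ is $\lambda$-strategically closed: the
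second player changes finitely many coordinates of each move of her
opponent, so that her own moves increase in every coordinate.

If $\A$ is a proper class, we have these factorizations at arbitrarily
large $\lambda$, and Easton's argument \cite[Chapter 15]{J} shows that
$V^\FP \vDash {\rm ZFC}$. By (F5), each rank initial segment of
$V^\FP$ agrees with that of $V^{\FQ_{<\gamma}^*}$ for all sufficiently
large $\gamma$. Each instance of the conclusions to be proved is
decided in a rank initial segment. We may therefore replace $\A$ by
$\A \cap \gamma$ and assume from now on that $\A$ is a set.

For every $\lambda \in \Lim$, the factorization also shows that
$\lambda$ and $\lambda^+$ remain cardinals after forcing with
$\FQ^\omega$, and hence after forcing with $\FP$. Three lemmas now
give the three clauses of the theorem.

\begin{lemma}\label{l1}
If $\lambda \in \Lim$, then $V^\FP \vDash \ITP_{\lambda^+}$.
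\end{lemma}

\begin{proof}
Let $\FS = \FQ_{<\lambda}^*$, so that $\FP \cong \FS \times
\FQ_{\ge\lambda}^*$. By indestructibility, every member of $\K \cap
\lambda$ is supercompact after forcing with
$\FQ_{\ge\lambda}^\omega$. By (F3), those above $|\FS|$ are still
supercompact after forcing further with $\FS$. So in the extension by
$\FS \times \FQ_{\ge\lambda}^\omega$, the cardinal $\lambda$ is the
supremum of $\omega$ many supercompact cardinals, and (F1) gives
$\ITP_{\lambda^+}$ there.

The cardinal $\lambda^+$ is regular and not a strong limit, the
ordering $\FQ_{\ge\lambda}$ is $\lambda^+$-closed, and $|\FS| <
\lambda^+$. By Proposition \ref{p2}, $\FS \times \FQ_{\ge\lambda}^*$
forces $\ITP_{\lambda^+}$. This proves Lemma \ref{l1}.
\end{proof}

\begin{lemma}\label{l2}
If $\lambda \in \Lim - \A$, then $V^\FP \vDash \NSP(\lambda^+)$.
\end{lemma}

\begin{proof}
Again let $\FS = \FQ_{<\lambda}^*$. Since $\lambda \notin \A$, the
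ordering $\FQ_{\ge\lambda}^\omega$ is $\lambda^{++}$-closed. By (F5),
neither it nor its projection $\FQ_{\ge\lambda}^*$ adds a subset of
$\lambda^+$ to $V^\FS$. A narrow $\lambda^+$-system in $V^\FP$ has
width less than $\lambda$ and is coded by a subset of $\lambda^+$, so
it has an isomorphic copy in $V^\FS$. In $V^\FS$, there is a
supercompact cardinal between that width and $\lambda$. By (F2), the
system has a cofinal branch. This proves Lemma \ref{l2}.
\end{proof}

\begin{lemma}\label{l3}
If $\lambda \in \A$, then $\NSP(\lambda^+)$ and $\cNSP_{\lambda^+}$
fail in $V^\FP$, as witnessed by systems of countable width.
\end{lemma}

\begin{proof}
Let $G^*$ be $V$-generic over $\FP$, induced by a generic $G \subseteq
\FQ^\omega$. Let $g$ be the projection of $G$ to the factor
$\Add(\lambda^+,1)^\omega$. Then $g^* \in V[G^*]$, and $\lambda^+$ is
regular in $V[G]$. For each $m$, the Cohen set $g(m)$ is generic over
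$V[G_{>m}]$. Since $V[G^*] \subseteq V[G_{>m}]$, it follows that $g(m)
\notin V[G^*]$. Now apply Proposition \ref{p1} with $\kappa =
\lambda^+$, $W = V[G^*]$ and $\overline V = V[G]$. This proves Lemma
\ref{l3}.
\end{proof}

With Lemmas \ref{l1}--\ref{l3}, the Main Theorem is proved.
\end{proof}

It remains to prove Theorem \ref{small}.

\medskip
\begin{proof}
Start with a model of GCH containing a supercompact cardinal, and
force PFA by Baumgartner's iteration \cite[Chapter 31]{J}. This gives
a model $V$ of PFA in which $2^\nu = \nu^+$ for all $\nu \ge
\omega_1$. Let $\FQ$ be the Easton support product of $\Add(\theta,1)$
over all regular $\theta \ge \omega_2$, and let $\FP = \FQ^*$.

For regular $\nu \ge \omega_2$, the part of $\FQ^\omega$ up to and
including $\nu$ has size $\nu$, and the rest is $\nu^+$-closed. It
follows as usual that $\FQ^\omega$ and its initial parts preserve
cofinalities. As in the previous proof, $V^\FP \vDash {\rm ZFC}$, and
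each rank initial segment of $V^\FP$ agrees with that of
$V^{\FQ_{<\gamma}^*}$ for all large $\gamma$. Here $\FQ_{<\gamma}$ is
the product over the regular cardinals in $[\omega_2,\gamma)$.

Fix $\gamma > \omega_2$. The ordering $\FQ_{<\gamma}^\omega$ is
$\omega_2$-closed, so by (F4) it forces PFA and therefore
$\ITP_{\omega_2}$. Proposition \ref{p2}, with $\FS$ trivial, shows
that $\FQ_{<\gamma}^*$ forces $\ITP_{\omega_2}$.

Now let $\theta$ be regular with $\omega_2 \le \theta < \gamma$, and
let $G$ be $V$-generic over $\FQ_{<\gamma}^\omega$. Then $\theta$ is
regular and greater than $\omega_1$ in $V[G]$. For each $m$, the Cohen
subset of $\theta$ added by $G(m)$ is generic over $V[G_{>m}]$, and so
it does not lie in $V[G^*]$. By Proposition \ref{p1}, both
$\NSP(\theta)$ and $\cNSP_\theta$ fail in $V[G^*]$, as witnessed by
systems of countable width.

As $\gamma$ was arbitrary, all of these conclusions hold in $V^\FP$.
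This proves Theorem \ref{small}.
\end{proof}

The Main Corollary is now immediate. Its first case is Theorem
\ref{small}, and its second is the Main Theorem with $\A = \{\min
\Lim\}$.

We close with two comments. First, by (F2), a system of countable
width and height $\lambda^+$ without a cofinal branch leaves no
strongly compact cardinal below $\lambda^+$. So if $\A = \Lim$ is a
proper class, the Main Theorem gives a model with no strongly compact
cardinals in which a proper class of successors of singular cardinals
have the super tree property. At none of these cardinals can the tree
property be proved by the method of \cite{MS}, since the second step
of that method fails there.

Second, our results do not decide whether $\TP_\kappa$ or
$\ITP_\kappa$ implies SCH above $\kappa$. They do show that such an
implication cannot be obtained by first deriving $\cNSP_\kappa$.
Indeed, by Proposition \ref{p1}, the model of Theorem \ref{small} has
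a branchless narrow concrete $P_{\omega_2}(\mu)$-system for every $\mu
\ge \omega_2$. In particular, every instance of $\cNSP_{\omega_2}$
used in the proof of \cite[Theorem A]{LH} fails there.

\end{document}
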